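\documentclass[a4paper,11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,noend,linesnumbered]{algorithm2e}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}

\title{Dominating-Set and Set-Cover for Pseudodisks\\
via Local-Search in Time $n^{O(1/\eps)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimum dominating-set and set-cover problems for objects in
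the plane. De and Lahiri gave $(1+\eps)$-approximation algorithms with running
time $n^{O(1/\eps^2)}$ for dominating convex homothets and for covering points
by convex pseudodisks. Later work enlarged the class of objects but kept the
exponent, which cannot be lowered by using smaller exchanges in the local search.

We give deterministic $(1+\eps)$-approximation algorithms for both problems
that run in time $n^{O(1/\eps)}$ on arbitrary pseudodisks, given their
arrangement. Under Gap-ETH this exponent is optimal up to a constant factor,
even for unit disks. We also find an optimal solution in time $n^{O(\sqrt k)}$,
where $k$ is its size, which is optimal under ETH. The main tool is a
polynomial-size enlargement of a family of pseudodisks that supplies Delaunay
triangulations in the absence of any distance function.
\end{abstract}

\section{Introduction}

\subsection{Problems Studied}
Let $\cS$ and $\cK$ be finite families of subsets of the plane, called
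\emph{objects} and \emph{targets}. A subfamily of $\cS$ \emph{covers} $\cK$ if
every target meets one of its members. We assume that $\cS$ covers $\cK$, and we
look for a cover of minimum cardinality. The case $\cK=\cS$ is the
\emph{dominating-set} problem. If the targets are points we get
\emph{set-cover}, and if the objects are points we get \emph{hitting-set}.

\subsection{Local Search}
The usual approximation scheme for these problems repeatedly replaces at most
$r$ members of the current cover by fewer objects. Its ratio is
$1+O(1/\sqrt r)$, and trying all exchanges takes time $n^{O(r)}$. Jartoux and
Mustafa~\cite{JM} showed that this ratio is tight already for disks. We
therefore keep exchanges of size $\Theta(1/\eps^2)$ and change the way they are
found. We guess only the boundary of an exchange, which has complexity
$O(1/\eps)$, and compute its interior by divide and conquer.

\subsection{Our Results}
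A family of regions bounded by Jordan curves is a family of \emph{pseudodisks}
if any two boundaries are disjoint or cross in exactly two points. Convexity is
not required. Homothets of a convex body in general position are an example.
Our algorithms are deterministic, use polynomial space, and take as input the
arrangement of the objects and targets.

\begin{theorem}\label{thm:ds}
For $n$ pseudodisks and $0<\eps\le1$, a $(1+\eps)$-approximate minimum
dominating-set can be computed in time $n^{O(1/\eps)}$.
\end{theorem}

\begin{theorem}\label{thm:sc}
For pseudodisks and points, $n$ in total, and $0<\eps\le1$, a
$(1+\eps)$-approximate minimum set-cover can be computed in time
$n^{O(1/\eps)}$.
\end{theorem}

Both follow from one statement, which also includes hitting-set. A family of
regions is \emph{non-piercing} if $P\setminus Q$ is connected or empty for all
members $P,Q$. Pseudodisks are non-piercing.

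\begin{theorem}\label{thm:main}
Let $\cS$ be a non-piercing family of Jordan regions, let $\cK$ be a family of
pseudodisks, and let $n$ be the size of their common arrangement.
\begin{enumerate}[label=(\roman*)]
\item For $0<\eps\le 1$, a $(1+\eps)$-approximate minimum cover can be computed
in time $n^{O(1/\eps)}$.
\item A minimum cover can be computed in time $n^{O(\sqrt k)}$, where $k\ge1$ is
its size.
\end{enumerate}
\end{theorem}

An object and a target may cross any number of times. The exponents are optimal
up to constant factors. Under Gap-ETH there is a $\gamma>0$ such that
dominating-set for unit disks has no approximation scheme with running time
$n^{\gamma/\eps}$~\cite{CKO}; see also~\cite{Marx07}. Marx's reduction from
clique~\cite{Marx06} excludes, under ETH, an exact algorithm with running time
$f(k)n^{o(\sqrt k)}$ for unit squares. Both bounds pass to set-cover, since
dominating unit disks or squares amounts to covering their centers by copies of
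twice the size.

The proof cuts an unknown solution along a closed curve that has a short
description. The difficulty is that the curve passes through targets. For each
of them we must decide, without knowing the solution, on which side it is
covered. For disks one can use a Voronoi diagram and look at the center of the
target, but pseudodisks have neither centers nor distances. We instead enlarge
$\cK$ by polynomially many pseudodisks until it cuts out as many subsets of a
suitable point set as its VC-dimension permits. A counting argument then yields
a Delaunay triangulation for every solution. A curve that follows such a
triangulation assigns a well-defined side to every target, except those covered
by a few objects along the curve.

\subsection{Related Works}

{\bf Dominating-Set:}
The separator analysis of local search is due to Chan and
Har-Peled~\cite{CH} and to Mustafa and Ray~\cite{MR}. It gives running time
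$n^{O(1/\eps^2)}$ for disks (Gibson and Pirwani~\cite{GP}), for convex
homothets (De and Lahiri~\cite{DL}), and for non-piercing regions (Basu Roy,
Govindarajan, Raman and Ray~\cite{BGRR}; Raman and Ray~\cite{RR}). For unit
disks, the shifting technique achieves $n^{O(1/\eps)}$; see~\cite{CKO}.

{\bf Set-Cover:}
The bound $n^{O(1/\eps^2)}$ holds for convex pseudodisks~\cite{DL} and for
non-piercing regions~\cite{BGRR,RR}. Banik, Raman and Ray~\cite{BRR} recently
treated regions of bounded piercing degree, with a larger exponent. Marx and
Pilipczuk~\cite{MP} gave an exact $n^{O(\sqrt k)}$ algorithm for covering
points by disks. We know of no published exponent $o(1/\eps^2)$ for either
problem on pseudodisks.

{\bf Techniques:}
Guessing a short separating curve of the solution is the method
of~\cite{AW,MRR,MP}. Shrinking objects to disjoint cores appears
in~\cite{MRR,DL}. The version in Section~\ref{sec:tools} is the cell bypassing
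of Raman and Ray~\cite{RR}; we prove it because we need the drawing it produces.
Section~\ref{sec:ds} builds on theorems of Snoeyink and Hershberger~\cite{SH}
and of Keszegh and P\'alv\"olgyi~\cite{KP}. Its counting argument is in the
spirit of the correspondence of G\"artner and Welzl~\cite{GW} between maximum
set systems and arrangements.

\subsection{Organization}
Section~\ref{sec:alg} states a locality condition and derives
Theorem~\ref{thm:main} from it. Section~\ref{sec:tools} shrinks the objects to
disjoint cores. Section~\ref{sec:ds} proves the locality condition, which gives
Theorem~\ref{thm:ds}. Section~\ref{sec:sc} treats set-cover.

\subsection{Notation and Preliminaries}
A \emph{region} is the compact set bounded by a Jordan curve. Curves are taken
to be polygonal and in general position: they cross where they meet, and no
three boundaries share a point. A region may be both an object and a target.
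The arrangement is given as a planar map, and input points are replaced by tiny
disks. For $\cB\subseteq\cS$, let $N(\cB)$ be the set of targets that meet a
member of $\cB$.

A \emph{cycle} is a finite collection of arcs in which every endpoint occurs an
even number of times. The \emph{index} of a cycle at a point $x$ not on it is
the parity of the number of its crossings with a curve from $x$ to infinity.
The index is additive modulo~$2$. A cycle inside a region has index $0$ at all
points outside that region.

A \emph{trace} of a family $\cW$ on a finite point set $\Omega$ is a set
$W\cap\Omega$ with $W\in\cW$. The \emph{Delaunay graph} on $\Omega$ has the
two-element traces as its edges. We use the following known facts.

\begin{property}\label{prop:pd}
Let $\cW$ be a finite family of pseudodisks and $\Omega$ a finite set of points
that avoids their boundaries.
\begin{enumerate}[label=(\roman*)]
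\item \cite{BPR} Let $K,W\in\cW$. An arc in $K$ with both ends outside $W$ and
an arc in $W$ with both ends outside $K$ cross an even number of times.
\item \cite{BPR} No four points are shattered: on any four points, some subset
is not a trace.
\item \cite{KP} The Delaunay graph has a plane drawing in which every edge lies
inside every member of $\cW$ that contains both its ends.
\end{enumerate}
\end{property}

\begin{theorem}[Snoeyink and Hershberger~\cite{SH}]\label{thm:sh}
Given finitely many Jordan curves on the sphere, any two of which are disjoint
or cross exactly twice, and three points on none of them, there is a Jordan
curve through the three points that crosses each given curve at most twice.
\end{theorem}

The proof in~\cite{SH} is constructive. It obtains the new curve by sweeping the
arrangement with local moves, which takes time polynomial in the size of the
planar map.

\section{Local-Search Algorithm}\label{sec:alg}

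Let $H$ be a plane multigraph, possibly with loops, and let $\Phi$ be a set of
its faces. We write $\partial\Phi$ for the set of edges with a face of $\Phi$ on
exactly one side. A vertex is \emph{inner} for $\Phi$ if all its incident faces
belong to $\Phi$. The next lemma, proved in Section~\ref{sec:ds}, contains all
the geometry that the algorithms need.

\begin{lemma}[Locality Condition]\label{lem:loc}
There are lists $\cL_0\subseteq\cL_1\subseteq\cdots$ of subsets of $\cK$, where
$\cL_b$ can be enumerated in time $n^{O(b+1)}$ and space polynomial in $n$ and
$b$, with the following property. For every nonempty $\cD\subseteq\cS$ there is
a connected plane multigraph $H$ on $\cD$ and three further vertices such that:
\begin{enumerate}[label=(\roman*)]
\item $H$ has $2|\cD|+2$ faces, each with three sides;
\item for every set $\Phi$ of faces there are $\cU\in\cL_{|\partial\Phi|}$ and
$\cB\subseteq\cD$ with $|\cB|\le7|\partial\Phi|$ such that, whenever $S\in\cD$
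meets a target $K\notin N(\cB)$,
\[ K\in\cU \iff S \text{ is inner for } \Phi . \]
\end{enumerate}
\end{lemma}

Note that the lists do not depend on $\cD$. We first use them to solve small
instances.

\begin{lemma}\label{lem:exact}
There is a procedure $\mathrm{Exact}(\cK',k)$, for $\cK'\subseteq\cK$ and
$k\ge1$, that runs in time $n^{O(\sqrt k)}$ and either fails or returns a cover
of $\cK'$. If $\cK'$ has a cover of size at most $k$, it returns a minimum
cover.
\end{lemma}

\begin{proof}
We allow $k=0$ in recursive calls. If $\cK'$ is empty, return the empty family.
Otherwise, if $k=0$, fail. In the remaining case let $b=\lceil c\sqrt k\rceil$,
for a sufficiently large constant $c$, and $k'=\lfloor 2k/3\rfloor$. For every
$\cU\in\cL_b$ and every $\cB\subseteq\cS$ with $|\cB|\le b$, form
\[
\cB\ \cup\ \mathrm{Exact}\bigl((\cK'\cap\cU)\setminus N(\cB),k'\bigr)
\ \cup\ \mathrm{Exact}\bigl(\cK'\setminus(\cU\cup N(\cB)),k'\bigr),
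\]
provided that neither call fails. Each such family covers $\cK'$. Return the
smallest, or fail if there is none.

Let $\cD$ be a minimum cover with $|\cD|\le k$, and let $H$ be given by
Lemma~\ref{lem:loc}. Each member of $\cD$ gives one unit of weight to one of its
incident faces. Apply the weighted planar separator theorem~\cite{LT} to the
dual of $H$. It partitions the faces into $\Phi,X,\Phi'$, where
$|X|=O(\sqrt k)$, both $\Phi$ and $\Phi'$ have weight at most $k'$, and no face
of $\Phi$ shares an edge with a face of $\Phi'$. Thus $|\partial\Phi|\le3|X|$.

Take $\cU$ and $\cB$ from Lemma~\ref{lem:loc}(ii), and add to $\cB$ the members
of $\cD$ incident to a face of $X$. Then $|\cB|\le24|X|\le b$, and (ii) still
holds. Every member of $\cD\setminus\cB$ is inner for $\Phi$ or for $\Phi'$.
Each kind has at most $k'$ members. By (ii), the first kind covers the targets
of the first call and the second kind covers those of the second. By induction,
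the family formed for this pair has size at most $|\cD|$.

The running time satisfies $T(k)\le n^{O(\sqrt k)}\,T(\lfloor2k/3\rfloor)$. The
exponents form a geometric series, so $T(k)=n^{O(\sqrt k)}$.
\end{proof}

Calling $\mathrm{Exact}(\cK,k)$ for $k=1,2,\ldots$ until it returns a cover of
size at most $k$ proves Theorem~\ref{thm:main}(ii). For part~(i) we need the
following form of the separator theorem.

\begin{theorem}[Frederickson~\cite{Fre}; see also~\cite{MR}]\label{thm:fre}
There are positive integer constants $c_1,c_2,c_3$ such that for every planar
graph with $m$ vertices and every $r\ge1$, the vertices can be partitioned into
sets $X,\Phi_1,\ldots,\Phi_t$ as follows: $|X|\le c_1m/\sqrt r$; no edge joins
two different $\Phi_i$; and each $\Phi_i$ has at most $c_2r$ vertices and at
most $c_3\sqrt r$ neighbors in $X$.
\end{theorem}

Put $r=\lceil 384c_1/\eps\rceil^2$, $b=21c_3\sqrt r$ and $k=3c_2r$, and run
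Algorithm~\ref{alg}.

\begin{algorithm}[h]
$\cA\leftarrow\cS$\;
\Repeat{a whole pass leaves $\cA$ unchanged}{
 \ForEach{$\cU\in\cL_b$ and $\cB\subseteq\cS$ with $|\cB|\le b$}{
  $\cY\leftarrow\mathrm{Exact}(\cU\setminus N(\cB),k)$; skip this pair if the call fails\;
  $\cA'\leftarrow\cB\cup\cY\cup
     \{A\in\cA: A\text{ meets a target outside }\cU\cup N(\cB)\}$\;
  \lIf{$|\cA'|<|\cA|$}{$\cA\leftarrow\cA'$}
 }
}
\Return $\cA$\;
\caption{Local-Search$(\cS,\cK,\eps)$}\label{alg}
\end{algorithm}

Every family $\cA'$ is a cover. There are at most $|\cS|+1$ passes, and each
takes time $n^{O(b+\sqrt k)}=n^{O(1/\eps)}$. The space is polynomial, since we
may assume $\eps\ge1/(|\cS|+1)$.

\subsection{Analysis of Approximation}
We may assume $\cK\ne\emptyset$. Let $\cA$ be the output and $\cO$ a minimum
cover. Apply Lemma~\ref{lem:loc} to $\cD=\cA\cup\cO$, and
Theorem~\ref{thm:fre} to the dual of $H$. Since
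$2|\cD|+2\le8|\cA|$ and every face has three sides,
\[
|X|\le \frac{8c_1|\cA|}{\sqrt r},\qquad
|\partial\Phi_i|\le3c_3\sqrt r,\qquad
\sum_i|\partial\Phi_i|\le3|X|.
\]
Let $\cA_i$ and $\cO_i$ consist of the members of $\cA$ and $\cO$ that are inner
for $\Phi_i$. Then $|\cO_i|\le3|\Phi_i|\le k$. Let $\cU_i,\cB_i$ be given by
Lemma~\ref{lem:loc}(ii) for $\Phi_i$. The last pass of the algorithm examined
this pair.

By (ii), $\cO_i$ covers $\cU_i\setminus N(\cB_i)$, so the call in line~4
returned a family of size at most $|\cO_i|$. Also by (ii), no member of $\cA_i$
meets a target outside $\cU_i\cup N(\cB_i)$. The pair gave no improvement, and
hence
\[
|\cA_i|\le|\cO_i|+|\cB_i|\le|\cO_i|+7|\partial\Phi_i| .
\]
At most $3|X|$ vertices are incident to a face of $X$. Every other vertex is
inner for exactly one $\Phi_i$, because the faces around a vertex are connected
in the dual. Summing over $i$ gives
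\[
|\cA|\le 3|X|+\sum_i|\cA_i|\le|\cO|+24|X|\le|\cO|+\frac{\eps}{2}|\cA| .
\]
As $\eps\le1$, it follows that $|\cA|\le(1+\eps)|\cO|$. This proves
Theorem~\ref{thm:main}(i), given Lemma~\ref{lem:loc}.

\section{Tools for Constructing Disjoint Objects}\label{sec:tools}

The construction in this section is used only in the analysis.

\begin{lemma}\label{lem:cores}
Let $\cD$ be a non-piercing family of regions, and let each $S\in\cD$ lie in the
interior of a region $\widehat S$. Let $\Omega_0$ be a finite set of points of
$\bigcup\cD$ that avoids the boundaries, and let $T$ be a finite plane graph.
There are pairwise disjoint regions $\widetilde S$, $S\in\cD$, called
\emph{cores}, and a plane graph $G$ whose vertices are the cores and whose edges
avoid $T$, such that:
\begin{enumerate}[label=(\roman*)]
\item each $\widetilde S$ lies in the interior of $\widehat{g(S)}$ for some
$g(S)\in\cD$, and each edge of $G$ lies in some $\widehat S$;
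\item each $x\in\Omega_0$ lies in the core of some member that contains $x$;
\item for each $x\in\Omega_0$, the members that contain $x$ induce a connected
subgraph of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly shrink or delete a member, keeping the family non-piercing and
$\Omega_0$ covered. A shrunken member keeps its name. The \emph{label} of a cell
of the current arrangement is the set of members containing it, and its
\emph{depth} is the size of its label.

Let $C$ be a cell of maximum depth $d\ge2$, with label $L$. By maximality, $C$
is a component of the intersection of the interiors of the members of $L$. So it
is an open disk, and members outside $L$ do not meet its closure.

\medskip\noindent{\bf Case 1: $\partial C$ has no vertex.}
Then $C$ is the interior of a member $P$. Delete $P$, choose a \emph{parent}
$Q\in L\setminus\{P\}$, and record the edge $PQ$.

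\medskip\noindent{\bf Case 2: $\partial C$ has vertices.}
Each side of $C$ lies on the boundary of a member of $L$, its \emph{owner}.
Consecutive sides have different owners. The owners cannot contain a cyclic
pattern $P,Q,P,Q$. Otherwise we could join the two sides of $P$ by an arc in
$Q\setminus P$, and the two sides of $Q$ by an arc in $P\setminus Q$. These
would be disjoint arcs outside $C$ with alternating ends.

It follows that some member $P$ owns exactly one side. Indeed, if every owner
occurred twice, take two equal owners at minimum cyclic distance. An owner
between them would occur again outside that stretch, giving the forbidden
pattern.

The rest of $\partial C$ is a chord of $P$. Push this chord slightly away from
$C$, and cut $P$ along the new chord. Let $P'$ be the part that does not contain
$C$. Thus $P'$ is obtained by removing $C$ and a thin strip, which we choose
free of points of $\Omega_0$. Replace $P$ by $P'$, and record the edge between
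the two members of $L$ if $d=2$.

The family remains non-piercing. If $Q\notin L$, then
$Q\setminus P'=Q\setminus P$, and paths in $P\setminus Q$ can be rerouted along
the new chord. If $Q\in L\setminus\{P\}$, then $P'\setminus Q$ arises from
$P\setminus Q$ by removing thin collars along its boundary. Moreover,
$Q\setminus P'$ arises from $Q\setminus P$ by adding $C$ and the adjoining parts
of the strip. This added set is connected, and it is attached to $Q\setminus P$
across the side owned by $P$.

\medskip
In both cases the number of cells of depth $d$ decreases, no deeper cell
appears, and $\Omega_0$ stays covered. So the process ends with disjoint
regions. These are the cores of the surviving members, for which we put
$g(S)=S$. This gives (ii).

We prove by backward induction that every label at every stage induces a
connected subgraph in the recorded edges, which gives (iii). In one step, the
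label of every cell other than $C$ survives. In Case~1, $L\setminus\{P\}$
survives and $PQ$ is recorded. In Case~2 with $d=2$, the label $L$ is a recorded
edge. In Case~2 with $d\ge3$, let $Q\ne P$ own a side of $C$. Then
$L\setminus\{P\}$ and $L\setminus\{Q\}$ are labels of neighboring cells. They
intersect, and their union is $L$.

It remains to draw the edges. In Case~2 with $d=2$, the cell has exactly two
sides, and the step opens a thin gap between two members. Taking the gap thin
enough, we bridge it by a short arc that avoids $T$. Later steps take place near
other cells of depth $2$ and do not affect this arc. The parent edges form trees
rooted at surviving members. Draw each tree just outside the core of its root
$R$, in a tiny neighborhood of a boundary point that avoids $T$ and all that has
been drawn. Use tiny disks as the cores of its deleted members $S$, and put
$g(S)=R$. This gives (i).
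\end{proof}

\section{Dominating-Set for Pseudodisks}\label{sec:ds}

We now prove Lemma~\ref{lem:loc}, for general $\cS$ and $\cK$. Let
$z_1,z_2,z_3$ be the corners of an equilateral triangle, and scale the input
into the interior of a small disk $\Sigma$ around its center. Let $V$ consist of
$z_1,z_2,z_3$ and one point from each bounded cell of the input arrangement. An
object meets a target if and only if they share a point of $V$.

\subsection{Enlarging the Family of Targets}
Given a family $\cW$ and point sets $Y\subseteq\Omega$, call
$X\subseteq\Omega\setminus Y$ \emph{$Y$-free on $\Omega$} if $X\cup Y'$ is a
trace on $\Omega$ for every $Y'\subseteq Y$. If $X$ is $Y$-free on $V$ and
$Y\subseteq\Omega\subseteq V$, then $X\cap\Omega$ is $Y$-free on $\Omega$.

\begin{lemma}\label{lem:enlarge}
In polynomial time one can compute the arrangement of a family
$\cW\supseteq\cK$ of pseudodisks whose boundaries avoid $V$, such that:
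\begin{enumerate}[label=(\roman*)]
\item each object $S$ lies in the interior of a region
$\widehat S\subseteq\Sigma$ that is a union of closed cells of this arrangement,
contains the same points of $V$ as $S$, and meets the same targets;
\item for each subset of $\{z_1,z_2,z_3,\Sigma\}$ other than $\{z_1,z_2,z_3\}$,
some member of $\cW$ contains the elements of this subset and is disjoint from
the others;
\item each three-element set $Y\subseteq V$ has a $Y$-free set on $V$;
\item each two-element set $Y\subseteq V$ has two $Y$-free sets on $V$ that are
complementary in $V\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cK$. Subdivide the boundaries in the input arrangement so that
they form a simple graph. Add a small disk around each vertex. Along each edge
add a thin oval that ends inside the two vertex disks and does not contain the
vertices. A vertex disk crosses each boundary through its vertex twice. An oval
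crosses its own boundary curve and its two vertex disks twice each, and nothing
else. So we still have pseudodisks. The disks and ovals along $\partial S$ form
a thin ring around it. The union of $S$ with this ring is a region $\widehat S$
as in (i).

For (ii), add fifteen Euclidean disks. They exist when $\Sigma$ is small, and
their boundaries avoid $\Sigma$.

Now view the plane as a sphere with the point $\infty$, and process the triples
of $V\cup\{\infty\}$ one at a time. Theorem~\ref{thm:sh} gives a curve through
the triple that crosses each current boundary at most twice. After a
perturbation it avoids the vertices and the other points of $V\cup\{\infty\}$.
Identify a thin neighborhood of it with $S^1\times[-1,1]$, so that the curve is
$S^1\times\{0\}$ and the current boundaries cross the neighborhood in fibers.

Functions $\alpha+\beta\cos\theta+\gamma\sin\theta$ realize all eight sign
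patterns at the three points. Choose eight small generic ones that do so. Their
graphs cross each other, and each current boundary, at most twice. Add to the
family the side of each graph that does not contain $\infty$. The triples inside
$V$ give (iii). The triples containing $\infty$ give (iv), because moving the
curve across $\infty$ exchanges the two sides.

We make $O(|V|^3)$ extensions. The boundaries cross pairwise at most twice, so
the arrangement has polynomial size throughout.
\end{proof}

\subsection{Delaunay Triangulation}

\begin{lemma}\label{lem:del}
Let $\{z_1,z_2,z_3\}\subsetneq\Omega\subseteq V$. There is a plane graph $T$
with vertices in $\Omega$ whose outer face is bounded by a cycle $z_1z_2z_3$
that encloses $\Sigma$, and each of whose bounded faces is a triangle contained
in a member $W\in\cW$ with $|W\cap\Omega|=3$.
\end{lemma}

\begin{proof}
All traces and free sets are taken on $\Omega$. By
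Lemma~\ref{lem:enlarge}(ii) and Property~\ref{prop:pd}(ii),
\begin{equation}\label{eq:hull}
\text{the only trace that contains $z_1,z_2,z_3$ is $\Omega$.}
\end{equation}
For distinct $u,v\in\Omega$, let $\cF_{uv}$ be the family of $\{u,v\}$-free
sets, and put $m=|\Omega|-2$.

\begin{claim}\label{cl:path}
$\cF_{uv}$ can be listed as $X_0,\ldots,X_m$ so that consecutive sets differ in
one point, and $X_0,X_m$ are complementary in $\Omega\setminus\{u,v\}$.
\end{claim}

\begin{proof}
If $\cF_{uv}$ shattered two points, then $\cW$ would shatter these together with
$u$ and $v$. So $\cF_{uv}$ has VC-dimension at most $1$, and Sauer's
lemma~\cite{Sau} gives $|\cF_{uv}|\le m+1$.

For each $w\in\Omega\setminus\{u,v\}$, Lemma~\ref{lem:enlarge}(iii) gives two
members of $\cF_{uv}$ that differ only in $w$. Join them by an edge. These $m$
edges contain no cycle, since each point changes an even number of times along a
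cycle. They therefore form a spanning tree of $\cF_{uv}$. By
Lemma~\ref{lem:enlarge}(iv), two members are complementary. The tree path
between them uses all $m$ edges.
\end{proof}

Call three points a \emph{Delaunay triple} if all eight of their subsets are
traces. Thus $\{u,v,w\}$ is a Delaunay triple exactly when
$\emptyset,\{w\}\in\cF_{uv}$. Lemma~\ref{lem:enlarge}(ii) gives
$\emptyset\in\cF_{z_1z_2}$. Its neighbor in the list of Claim~\ref{cl:path} is a
singleton, so a Delaunay triple exists.

Suppose that $u$ and $v$ lie in a Delaunay triple and
$u\notin\{z_1,z_2,z_3\}$. If $\emptyset$ were an end of the list for $\cF_{uv}$,
the other end would be $\Omega\setminus\{u,v\}$. Then $\Omega\setminus\{u\}$
would be a trace, contrary to~\eqref{eq:hull}. Hence $\emptyset$ has two
neighbors in the list, and $u,v$ lie in two Delaunay triples.

Take the drawing of Property~\ref{prop:pd}(iii). The three edges of a Delaunay
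triple lie in a member $W$ whose trace is that triple. The triangle they enclose
also lies in $W$. So it contains no other vertex and is a face. Let $T$ consist
of these triangles.

We have shown that every edge of $T$, other than the edges $z_iz_j$, has a
triangle on both sides. The union of the triangles is nonempty and bounded, so
it is exactly the region enclosed by the cycle $z_1z_2z_3$. By
Lemma~\ref{lem:enlarge}(ii) and Property~\ref{prop:pd}(iii), this cycle avoids
$\Sigma$. By~\eqref{eq:hull}, every Delaunay triple has a point in $\Sigma$.
Hence the cycle encloses $\Sigma$.
\end{proof}

\subsection{The Lists}\label{sec:lists}
Choose a \emph{representative} point in each cell of the arrangement of $\cW$,
with $z_i$ representing its own cell. Choose a \emph{base point} in each
$\widehat S$. We treat each $z_i$ as a dummy object with
$\widehat{z_i}=\{z_i\}$; it meets no target.

A \emph{link} is a tuple $(S,p,W,q,S')$, where $S,S'$ are objects or dummies,
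$W\in\cW$, and $p\in\widehat S\cap W$ and $q\in W\cap\widehat{S'}$ are
representatives. Its \emph{carriers} are $\widehat S$, $W$ and $\widehat{S'}$.
For each link fix a curve made of three arcs:
\begin{itemize}
\item from the base point of $S$ to $p$, inside $\widehat S$;
\item from $p$ to $q$, inside $W$;
\item from $q$ to the base point of $S'$, inside $\widehat{S'}$.
\end{itemize}
There are polynomially many links.

A sequence $\Lambda$ of links is \emph{closed} if each object and each dummy
occurs an even number of times as an end of a link. The curves of $\Lambda$ then
form a cycle. A point of $V$ is \emph{exposed} if it lies in no carrier of
$\Lambda$. For $\sigma\in\{0,1\}$ put
\[
\cU(\Lambda,\sigma)=\{K\in\cK:\ K\text{ contains an exposed point at which }
\Lambda\text{ has index }\sigma\}.
\]
This set can be computed in polynomial time from a drawing of the arrangement.
The list $\cL_b$ consists of the sets $\cU(\Lambda,\sigma)$ for all closed
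sequences of at most $b$ links and both values of $\sigma$. It can be enumerated
within the bounds stated in Lemma~\ref{lem:loc}.

\subsection{Locality Condition}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Let $\cD\subseteq\cS$ be nonempty. Put $\Omega_0=V\cap\bigcup\cD$ and
$\Omega=\Omega_0\cup\{z_1,z_2,z_3\}$. Take $T$ from Lemma~\ref{lem:del}, and
then the cores, the map $g$ and the graph $G$ from Lemma~\ref{lem:cores}. We
regard each $z_i$ as its own core, with $g(z_i)=z_i$. Every vertex of $T$ now
lies in a core.

\medskip\noindent{\bf Step 1: The graph $H$.}
Erase the parts of $T$ inside the cores, add the edges of $G$, and contract each
core to a vertex. The result is a plane multigraph on
$\cD\cup\{z_1,z_2,z_3\}$. Its outer face has three sides, and every other face
lies in a triangle of $T$. Add edges inside the bounded faces until the graph is
connected and every face has at most three sides.

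While some face has fewer than three sides, delete one of its edges. Such an
edge is a loop or has a parallel copy, so adjacency between distinct vertices is
preserved. No face with more than three sides is created. Let $H$ be the final
graph. Euler's formula gives~(i).

We view $H$ in the uncontracted picture. Each edge $e$ is then an arc with both
ends on cores, and it lies in some $W_e\in\cW$ with $|W_e\cap\Omega|=3$.

\medskip\noindent{\bf Step 2: The pair $\cU,\cB$.}
Let $\Phi$ be a set of faces. For each $e\in\partial\Phi$ with ends $S$ and
$S'$, put into $\cB$ those of $S,S',g(S),g(S')$ that are not dummies. For each
point of $W_e\cap\Omega_0$, also put in one member of $\cD$ that contains it.
Then $|\cB|\le7|\partial\Phi|$. A vertex not incident to $\partial\Phi$ is
either inner, or has no incident face in $\Phi$. In the second case we call it
\emph{outer}.

Fix a center in each core, and extend the edges of $\partial\Phi$ inside the
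cores to these centers. All degrees in $\partial\Phi$ are even, so we obtain a
cycle $\Gamma$. Its index is constant on each face and changes exactly across
the edges of $\partial\Phi$. So for some $\sigma$ it equals $\sigma$ on the
faces in $\Phi$ and on the cores of inner vertices, and $1-\sigma$ on the
other faces and on the cores of outer vertices.

Replace each $e\in\partial\Phi$, with ends $S$ and $S'$, by the link
$(g(S),p,W_e,q,g(S'))$. Here $p$ and $q$ represent the cells that contain the
two endpoints of the arc $e$. By Lemmas~\ref{lem:cores}(i)
and~\ref{lem:enlarge}(i), such a cell lies both in $W_e$ and in the carrier at
that end. At a dummy end the representative is the endpoint itself. So these
tuples are links, and they form a closed sequence $\Lambda$. Put
$\cU=\cU(\Lambda,\sigma)\in\cL_{|\partial\Phi|}$.

Join each endpoint of each $e$ to its representative inside their common cell.
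Join the center of each core $\widetilde S$ to the base point of $g(S)$ inside
$\widehat{g(S)}$. These arcs split the sum of $\Gamma$ and $\Lambda$, modulo
$2$, into closed curves that each lie in a single carrier. Therefore $\Gamma$
and $\Lambda$ have the same index at every exposed point.

\medskip\noindent{\bf Step 3: The side of a target.}
Let $S\in\cD$ meet a target $K\notin N(\cB)$, and choose
$x\in V\cap S\cap K$. Then $x\in\Omega_0$, and no member of $\cB$ contains $x$.

The members of $\cD$ that contain $x$ are connected in $H$ by
Lemma~\ref{lem:cores}(iii), and none of them is incident to $\partial\Phi$.
Adjacent vertices share a face, so these members are all inner or all outer. By
Lemma~\ref{lem:cores}(ii), $x$ lies in the core of one of them. Hence $\Gamma$
has index $\sigma$ at $x$ if and only if $S$ is inner. Every point of $\Omega_0$
in a carrier lies in a member of $\cB$, so $x$ is exposed. Thus
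\begin{equation}\label{eq:side}
\Lambda\text{ has index }\sigma\text{ at }x\iff S\text{ is inner}.
\end{equation}

Let $y$ be any other exposed point of $K$, and join $x$ to $y$ by an arc $\tau$
in $K$. Consider a link $(R,p,W,q,R')$ of $\Lambda$. Each of $R,R'$ is a dummy
or belongs to $\cB$, so $K$ is disjoint from $\widehat R$ and $\widehat{R'}$.
Hence $\tau$ avoids the first and last arcs of the link, and $p,q\notin K$.
Since $x,y\notin W$, Property~\ref{prop:pd}(i) shows that $\tau$ crosses the
middle arc an even number of times.

So $\Lambda$ has the same index at all exposed points of $K$. Together
with~\eqref{eq:side}, this shows that $K\in\cU$ if and only if $S$ is inner.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The arrangement of $n$
pseudodisks has size $O(n^2)$, so taking $\cK=\cS$ proves Theorem~\ref{thm:ds}.

\section{Geometric Set-Cover for Pseudodisks}\label{sec:sc}

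Replace the points by tiny disjoint disks and take these as the targets. The
arrangement has size $O(n^2)$, so Theorem~\ref{thm:sc} follows from
Theorem~\ref{thm:main}. Replacing points by tiny \emph{objects} gives the same
bounds for hitting pseudodisks by given points.

For set-cover, Theorem~\ref{thm:sh} can be avoided. Draw the objects as polygons
of polynomial complexity, keep the targets as points, include them in $V$, and
put $V$ in general position. Let $\cW$ consist of Euclidean disks: the fifteen
of Lemma~\ref{lem:enlarge}(ii), eight perturbations of the circle through each
triple of $V$, and eight perturbations of the line through each pair. Let
$\widehat S$ be a slight enlargement of the polygon $S$, and choose the
representatives in the common arrangement of $\cW$ and the regions
$\widehat S$. Section~\ref{sec:ds} then applies as before. The comparison of $x$
and $y$ in Step~3 is not needed, because a target is a single point.

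\section{Concluding Remarks}
Under Gap-ETH, the best possible exponent of an approximation scheme for
dominating-set or set-cover on pseudodisks is $\Theta(1/\eps)$. The same holds
for the convex homothets and convex pseudodisks of~\cite{DL}. Our algorithm has
three limitations. It needs the arrangement, whereas the slower standard local
search needs only the incidences. It does not cover all the non-piercing
families of~\cite{RR}, since the regions must have no holes and the targets must
be pseudodisks. Finally, it minimizes cardinality, and we do not know whether
running time $n^{O(1/\eps)}$ can be achieved with arbitrary weights.

\end{document}
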